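\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\jt}{\langle t\rangle}

\title{A Sharp Criterion for the Global Nonlinear Stability of Geodesic Solutions of the Faddeev Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear wave $\Theta$ on $\R^{1+n}$, composed with a great circle of $\mathbb S^2$, solves the evolutionary Faddeev model. For all $n\ge2$ we prove that this geodesic solution is globally nonlinearly stable if and only if $|\partial_t\Theta|^2-|\nabla\Theta|^2<1$ throughout $t\geq0$. No bound on the amplitude and no compact support are required. If the inequality fails at one point, then there are arbitrarily small smooth compactly supported perturbations of the data which admit no global $C^2$ solution.\\
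\emph{Keywords}: Faddeev model; quasilinear wave equations; global nonlinear stability; loss of hyperbolicity.\\
\emph{2020 MSC}: 35L72; 35B35; 35M30.
\end{abstract}

\section{Introduction and main results}

The Faddeev model \cite{Fa} is a field theory, related to the Skyrme model, in which particles appear as knotted solitons. Its fields are maps $\bn:\R^{1+n}\to\mathbb S^2$. With the metric $\eta=\diag(1,-1,\dots,-1)$ and $\Box=\partial_t^2-\Delta$, the action is
\[
\int_{\R^{1+n}}\frac12\partial_\alpha\bn\cdot\partial^\alpha\bn-\frac14F_{\alpha\beta}F^{\alpha\beta}\,dxdt,
\qquad F_{\alpha\beta}=\bn\cdot(\partial_\alpha\bn\wedge\partial_\beta\bn),
\]
and its critical points solve the quasilinear system
\begin{equation}\label{EL}
\bn\wedge\Box\bn=(\partial_\alpha F^{\alpha\beta})\,\partial_\beta\bn .
\end{equation}

For $n=2$, Lei, Lin and Zhou \cite{LLZ} proved global existence for small compactly supported data, and Dong and Lei \cite{DL} removed the support condition. Equivariant solutions were treated by Geba, Nakanishi and Zhang \cite{GNZ}, Creek \cite{Cr}, and Geba and Grillakis \cite{GG}. For $n=3$, Luo, Wang and Wei \cite{LWW} constructed global solutions from short pulse data.

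If $\Box\Theta=0$, then $\bn=(\cos\Theta,\sin\Theta,0)$ solves \eqref{EL}. Such \emph{geodesic solutions} were studied for wave maps by Sideris \cite{Si}. The work closest to ours is that of Liu, Zha and Zhou \cite{LZZ}, who proved their stability in the Faddeev model for $n=2,3$. There all data are supported in the unit ball, the perturbation is small in $H^7\times H^6$, and the data of $\Theta$ obey explicit $\dot W^{k,1}$ bounds which force
\begin{equation}\label{old}
|\Theta|<\pi/2,\qquad |\partial_t\Theta|<1 .
\end{equation}
We know of no later weakening of these hypotheses. Here we determine exactly which geodesic solutions are stable.

The obstruction is a change of type. Crutchfield and Bell \cite{CB} and Wong \cite{Wo} showed that the Skyrme model can lose hyperbolicity, and the threshold $1$ below corresponds to Wong's threshold for the timelike eigenvalue of the strain tensor. For $n=2$ the effective metric of \eqref{EL} was studied by Gibbons and Goulart \cite{GiG}. For nonlinear systems which are nonhyperbolic at the initial time, or become so immediately, Hadamard instability and nonexistence for data of finite Sobolev regularity are due to M\'etivier \cite{Me}, Lerner, Nguyen and Texier \cite{LNT}, and Ndoumajoud and Texier \cite{NT}. In our problem the change of type may occur long after the data are posed, and we exclude all $C^2$ solutions for $C^\infty$ data, so a different argument is needed.

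We use a chart which covers the whole great circle,
\[
\bn=(\sech\psi\cos\theta,\ \sech\psi\sin\theta,\ \tanh\psi),\qquad U=(\theta,\psi)\in\R^2 .
\]
Let $Q(f,g)=\partial_\alpha f\partial^\alpha g$ and $Q_{\alpha\beta}(f,g)=\partial_\alpha f\partial_\beta g-\partial_\beta f\partial_\alpha g$. Then $F_{\alpha\beta}=\sech^2\psi\,Q_{\alpha\beta}(\theta,\psi)$, and \eqref{EL} becomes
\begin{equation}\label{sys}
\begin{cases}
\Box\theta=2\tanh\psi\,Q(\theta,\psi)+(\partial_\alpha F^{\alpha\beta})\partial_\beta\psi,\\
\Box\psi=\tanh\psi\,\big(Q(\psi,\psi)-Q(\theta,\theta)\big)-(\partial_\alpha F^{\alpha\beta})\partial_\beta\theta .
\end{cases}
\end{equation}
The geodesic solution is $\bar U=(\Theta,0)$. We write $U=\bar U+V$ and prescribe
\begin{equation}\label{data}
t=0:\quad V=V_0,\quad \partial_tV=V_1 .
\end{equation}

After fixing notation we state the two theorems. Section 2 collects the tools. Stability is proved in Section 3 and nonexistence in Section 4.

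\subsection{Notations}
Let $D=(\partial_t,\nabla)$, $r=|x|$, $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$, $\rho_\pm=\langle t\pm r\rangle$, and $B_R=\{r\le R\}$. We denote by $\Gamma$ Klainerman's vector fields $\partial_\alpha$, $x_i\partial_j-x_j\partial_i$, $t\partial_i+x_i\partial_t$, $t\partial_t+r\partial_r$, and by $\bar\partial_i=\partial_i+(x_i/r)\partial_t$ the good derivatives. The norm of $L^p(\R^n)$ is $\|\cdot\|_p$, and
\[
|u|_k=\sum_{|a|\le k}|\Gamma^au|,\qquad E_{k+1}(u(t))=\sum_{|a|\le k}\|D\Gamma^au(t)\|_2^2 .
\]
Put $\gamma=0$ if $n\ge3$. If $n=2$, fix any $\gamma\in(0,1/4]$, however small. Let $\mathcal H^N$ be the completion of $C_c^\infty\times C_c^\infty$ in the norm
\[
\|(u_0,u_1)\|_{\mathcal H^N}=\sum_{|a|\le N}\|\langle x\rangle^{|a|+\gamma}\nabla^a(\nabla u_0,u_1)\|_2 .
\]
Finally, $\mathcal D_R$ is the Fr\'echet space of smooth pairs $(V_0,V_1)$ supported in $B_R$.

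\subsection{Main results}
Throughout, $n\ge2$, $N>n/2+1$ is an integer, and $\Theta$ is a smooth solution of $\Box\Theta=0$ with data in $\mathcal H^{N+1}$, of any size. We set
\[
\sigma=|\partial_t\Theta|^2-|\nabla\Theta|^2 .
\]

\begin{thm}\label{T1}
Suppose that $\sigma<1$ on $[0,\infty)\times\R^n$. There are $C_0,c_0,\varepsilon_0>0$ such that, if $\varepsilon=\|(V_0,V_1)\|_{\mathcal H^N}\le\varepsilon_0$, then \eqref{sys}--\eqref{data} has a unique global $C^2$ solution, and
\[
E_{N+1}^{1/2}(V(t))\le C_0\varepsilon,\qquad |V(t,x)|\le C_0\varepsilon\langle t+r\rangle^{-c_0}\qquad(t\ge0).
\]
Moreover $\|D(V-V^+)(t)\|_{H^{N-1}}\to0$ as $t\to\infty$ for some solution of $\Box V^+=0$.
\end{thm}

\begin{thm}\label{T2}
Suppose that $\sigma\ge1$ at some point of $[0,T)\times\R^n$. Then there are $R>0$ and an open set $\mathcal O\subset\mathcal D_R$, with $0$ in its closure, such that for a dense $G_\delta$ set of $(V_0,V_1)\in\mathcal O$ the equation \eqref{EL} has no $C^2$ solution on $[0,T]\times\R^n$ with the data \eqref{data}.
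\end{thm}

Thus the following three properties are equivalent: $\sigma<1$ for $t\geq0$; the geodesic solution is stable in the sense of Theorem \ref{T1}; for each $R$, all sufficiently small perturbations in $\mathcal D_R$ have global classical solutions. The borderline case $\max\sigma=1$ is unstable.

\begin{rem}
Condition \eqref{old} implies $\sigma<1$, but the latter bounds neither $\Theta$ nor $\partial_t\Theta$. For every $\Theta$, the wave $\Theta(t/L,x/L)$ is stable for large $L$, however often it winds around the circle. Also $\sigma$ is a Lorentz scalar, while boosts make $\partial_t\Theta$ arbitrarily large. For $n=2,3$ one may take $N=3$, so four derivatives of the perturbation suffice instead of seven. For $n=2$, \cite{LZZ} also obtains the decay rate $(\rho_+\rho_-)^{-1/2}$. We do not pursue this, since for data in $\mathcal H^N$ it fails already for linear waves.
\end{rem}

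\section{Preliminaries}

\subsection{Commutation relations and null form estimates}
We use the following standard facts; see \cite{Ho} or \cite[Sections 1--2]{LZZ}. The commutator $[\Box,\Gamma]$ is a constant multiple of $\Box$, and $[D,\Gamma]$ is a constant combination of the $\partial_\alpha$. If $Q_*$ is one of $Q,Q_{\alpha\beta}$, then $\Gamma Q_*(u,w)-Q_*(\Gamma u,w)-Q_*(u,\Gamma w)$ is a combination of such null forms in $(u,w)$. Furthermore,
\begin{equation}\label{null}
|Q_*(u,w)|\lesssim|\bar\partial u||Dw|+|Du||\bar\partial w|,\qquad
\rho_+|\bar\partial u|+\rho_-|Du|\lesssim|u|_1 .
\end{equation}

\subsection{Sobolev type inequalities}
We need the $L^p$ form of the Klainerman--Sobolev inequality.

\begin{Lemma}\label{KS}
If $1\le s\le p\le\infty$ and $k>n(1/s-1/p)$, then
$\|(\rho_+^{n-1}\rho_-)^{1/s-1/p}u\|_p\lesssim\||u|_k\|_s$.
\end{Lemma}
\begin{proof}
Divide $\R^n$ into the ball $r\le\jt/2$ and spherical shells of thickness comparable to $\rho_-$, on which $\rho_\pm$ are essentially constant. Each piece has volume comparable to $\rho_+^{n-1}\rho_-$. Rescale the ball to unit size and each shell to $[0,1]\times\mathbb S^{n-1}$. By \eqref{null}, the rescaled gradient of $|u|_j$ is $O(|u|_{j+1})$. Apply the first order Sobolev inequality $k$ times and sum, using $\ell^s\subset\ell^p$.
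\end{proof}

In particular $\sigma\to0$ as $t+r\to\infty$. So under the hypothesis of Theorem \ref{T1} we have $\sup_{t\geq0}\sigma<1$.

\subsection{The principal part}
We call $(\psi,DU)$ the \emph{state}. Define column vectors and $2\times2$ matrices by
\[
k^\alpha=\sech\psi\,(\partial^\alpha\psi,-\partial^\alpha\theta)^{\top},\quad
S=\eta_{\alpha\beta}k^\alpha(k^\beta)^\top,\quad
A^{\alpha\beta}=\eta^{\alpha\beta}(I-S)+k^\beta(k^\alpha)^\top=(A^{\beta\alpha})^\top .
\]
Expanding $\partial_\alpha F^{\alpha\beta}$ puts \eqref{sys} in the form
\[
P_UU=\mathcal B(\psi,DU),\qquad P_U=A^{\alpha\beta}(\psi,DU)\partial_\alpha\partial_\beta ,
\]
with $\mathcal B$ smooth. If $\mathbf k$ is the $2\times n$ matrix with columns $k^1,\dots,k^n$, then $A^{00}=I+\mathbf k\mathbf k^\top$. Put
\begin{gather*}
\mu=\det(I-S),\qquad m=\det A^{00},\qquad
G^{\alpha\beta}=\mu\eta^{\alpha\beta}+k^\alpha\cdot\adj(I-S)k^\beta,\\
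X=m^{-1}G^{0\alpha}\partial_\alpha,\qquad (q^{ij})=m^{-1}(I+\mathbf k^\top\mathbf k)^{-1}>0 .
\end{gather*}
These are smooth functions of the state. We write $q(\xi)=q^{ij}\xi_i\xi_j$, and similarly $G(\xi)$ and $\eta(\xi)$. For an $\R^2$-valued covector $\zeta$, let $\mathcal Q(\zeta)=\zeta_\alpha\cdot A^{\alpha\beta}\zeta_\beta$ and $\zeta(X)=X^\alpha\zeta_\alpha$. At a \emph{geodesic state}, that is, one with $\psi=0$ and $D\psi=0$, we have, with $\sigma=Q(\theta,\theta)$,
\begin{equation}\label{geo}
\mu=1-\sigma,\quad I-S=\diag(1,\mu),\quad A^{\alpha\beta}=\diag(\eta^{\alpha\beta},G^{\alpha\beta}),\quad G^{\alpha\beta}=\mu\eta^{\alpha\beta}+\partial^\alpha\theta\,\partial^\beta\theta .
\end{equation}

\begin{Lemma}\label{alg}
For every state, $X^0=1$ and
\begin{equation}\label{char}
\det(A^{\alpha\beta}\xi_\alpha\xi_\beta)=\eta(\xi)G(\xi),\qquad
G(\xi)=m\big((X^\alpha\xi_\alpha)^2-\mu q(\xi)\big).
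\end{equation}
If $\mu>0$, then $I-S>0$, and $-\mathcal Q(\zeta)\ge mq^{ij}\zeta_i\cdot(I-S)\zeta_j$ whenever $\zeta(X)=0$.
\end{Lemma}
\begin{proof}
The first identity follows from $\det(M+zz^\top)=\det M+z\cdot\adj(M)z$. It gives $G^{00}=m$. Let $\xi\in\R^n$, $z=\mathbf k\xi$ and $C=\adj(I-S)$. Since $\det C=\mu$ and $m=\mu+k^0\cdot Ck^0$,
\[
(G^{0j}\xi_j)^2-mG^{ij}\xi_i\xi_j=\mu\big(m|\xi|^2-z\cdot Cz-\det(k^0,z)^2\big).
\]
The adjugate is linear on $2\times 2$ matrices and $I-S=A^{00}-k^0(k^0)^\top$. Hence the right side is
$\mu m(|\xi|^2-z\cdot(A^{00})^{-1}z)=\mu m^2q(\xi)$. Completing the square proves \eqref{char}.

The matrix $A^{00}-k^0(k^0)^\top$ always has a positive eigenvalue, so $\mu>0$ implies $I-S>0$. Put $\Xi=(I-S)^{1/2}\zeta_\alpha(k^\alpha)^\top(I-S)^{-1/2}$. From $\operatorname{tr}\Xi^2\le\operatorname{tr}\Xi\Xi^\top$ we get
\[
\mathcal Q(\zeta)=\eta^{\alpha\beta}\zeta_\alpha\cdot(I-S)\zeta_\beta+\operatorname{tr}\Xi^2
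\le\mu^{-1}G^{\alpha\beta}\zeta_\alpha\cdot(I-S)\zeta_\beta .
\]
Now use \eqref{char}.
\end{proof}

A solution with $\mu>0$ will be called \emph{hyperbolic}.

\subsection{The energy identity and local theory}
Following Christodoulou \cite{Ch}, we use the current $J^\alpha(\zeta)=2\zeta(X)\cdot A^{\alpha\beta}\zeta_\beta-X^\alpha\mathcal Q(\zeta)$. For $\zeta=DW$,
\begin{gather}
\partial_\alpha J^\alpha=2XW\cdot P_UW+\mathcal K(\zeta),\label{id}\\
\mathcal K(\zeta)=2\zeta(X)\cdot(\partial_\alpha A^{\alpha\beta})\zeta_\beta+2\zeta(\partial_\alpha X)\cdot A^{\alpha\beta}\zeta_\beta-\zeta_\alpha\cdot\partial_\nu(X^\nu A^{\alpha\beta})\zeta_\beta .\nonumber
\end{gather}
This identity also holds with any other vector field in place of $X$. If $\xi_\alpha X^\alpha=1$, then
\[
\xi_\alpha J^\alpha=\mathcal Q(\xi\otimes\zeta(X))-\mathcal Q(\zeta-\xi\otimes\zeta(X)).
\]
Let $\mu>0$. Taking $\xi=dt$ and using Lemma \ref{alg}, we find for the energy density $e=J^0$
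\begin{equation}\label{pos}
e(\zeta)\ge|\zeta(X)|^2+mq^{ij}\zeta_i\cdot(I-S)\zeta_j\ge c\mu|\zeta|^2 ,
\end{equation}
with $c>0$ uniform on bounded sets of states. If $\xi\neq0$ and $\xi_0\ge|(\xi_1,\dots,\xi_n)|$, then $G(\xi)\ge0$. So $\xi_\alpha X^\alpha\neq0$ by \eqref{char}, and $\xi_\alpha X^\alpha>0$ by connectedness. Since also $A^{\alpha\beta}\xi_\alpha\xi_\beta\ge0$, we get $\xi_\alpha J^\alpha\ge0$. Thus the flux through light cones is nonnegative.

\begin{Lemma}\label{local}
\emph{(i)} A hyperbolic $C^2$ solution on a closed truncated light cone coincides with every $C^{1,1}$ solution of \eqref{EL} having the same data on the base.

\emph{(ii)} Smooth data with $\mu>0$, which agree outside a compact set with those of a smooth solution, generate a local smooth hyperbolic solution in both time directions. It continues as long as the difference of the two solutions is bounded in $C^2$ and $\mu$ stays away from zero.

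\emph{(iii)} Let $U$ and $U+W$ be smooth solutions on a compact time interval, with $W$ supported in a fixed ball and $\|W\|_{C^2}\le1$. For integers $s>n/2+1$, with $C_s$ depending only on $s$, $U$ and the ball,
\begin{equation}\label{moser}
\sum_{|a|\le s}\|P_{U+W}\nabla^aW\|_2+\|D^2W\|_{H^{s-1}}\le C_s\|DW\|_{H^s}.
\end{equation}
\end{Lemma}
\begin{proof}
(i) As long as the second solution stays in the chart, the difference satisfies $|P_UW|\le C(|W|+|DW|)$. Integrate $\partial_\alpha J^\alpha+\partial_t|W|^2$ over the cone, and use Gronwall's inequality and continuity in time.

(ii) Polarize $J^\alpha$ and $\mathcal Q$. With coefficients evaluated at $(\psi,\zeta)$, consider the system
\[
XU=\zeta(X),\qquad J^\alpha(\zeta',\partial_\alpha\zeta)=\zeta'(X)\cdot\mathcal B\quad\text{for all }\zeta' .
\]
It is symmetric hyperbolic by \eqref{pos}. So it has local smooth solutions, which continue while they are bounded in $C^1$ and stay in a compact subset of $\{\mu>0\}$ \cite{Ka,Ma}. We have
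\[
J^\alpha(\zeta',\partial_\alpha\zeta)=\zeta'(X)\cdot A^{\alpha\beta}\partial_\alpha\zeta_\beta-\mathcal Q(\iota_Xd\zeta,\zeta').
\]
Choosing $\zeta'=\iota_Xd\zeta$ gives $\iota_Xd\zeta=0$, by Lemma \ref{alg}. Hence the Lie derivative of $dU-\zeta$ along $X$ vanishes. The constraint $\zeta=dU$ therefore propagates, and $U$ solves \eqref{sys}.

(iii) After multiplication by $(A^{00})^{-1}$, the equation reads $\partial_t^2W+a\,\nabla DW=b$, where $a,b$ are smooth in $(t,x,W,DW)$ and $b(t,x,0,0)=0$. Apply Moser's product and commutator inequalities \cite{Ma} and Poincar\'e's inequality.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Until Section 3.3 the perturbation $(V_0,V_1)$ is smooth and compactly supported. By Lemma \ref{local}, so is $V(t)$ on its interval of existence. Constants may depend on $\Theta$.

For $n\ge3$ put $p=2n/(n-2)$ and $[u]=E_{N+1}^{1/2}(u(t))$. For $n=2$ the energy does not control $u$ itself, and we put $p=2/\gamma\ge8$ and
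\[
[u]=E_{N+1}^{1/2}(u(t))+\sum_{|a|\le N-1}\varpi_a\|D\Gamma^au(t)\|_{\dot H^{-\gamma}},\qquad
\varpi_0=1,\quad\varpi_a=\jt^{-2\delta}\ \ (a\ne0).
\]
Here $\delta>0$ is sufficiently small in terms of $p$ and $N$. We also use Alinhac's ghost weight quantity \cite{Al}
\[
\mathcal G(u)=\sum_{|a|\le N}\|\rho_-^{-1/2-\delta}\bar\partial\Gamma^au\|_2 .
\]
Recall Hardy's inequality $\|f\|_{\dot H^{-\gamma}}\lesssim\||x|^\gamma f\|_2$. Together with the linear energy estimates (the case $h=0$ of Section 3.2) and density, it shows that $[u]\in L^\infty_t$ and $\mathcal G(u)\in L^2_t$ for $u=\Theta$ and $u=\partial_\alpha\Theta$.

\subsection{Estimates of the nonlinear terms}
For $n\ge3$ we have $\||u|_N\|_p\lesssim[u]$. For $n=2$ and $[u]\le1$ we have
\begin{gather}
|Du|_1\lesssim(\rho_+\rho_-)^{-1/2},\qquad \||Du|_{N-1}\|_s\lesssim\jt^{1/s-1/2}\quad(2\le s<\infty),\label{a}\\
\|u\|_p\lesssim1,\qquad \||u|_{N-1}\|_s\lesssim\jt^{2\delta}\quad(p\le s\le\infty),\qquad |u|_1\lesssim\rho_+^{-1/p+2\delta},\label{b}\\
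\|\rho_+^{-2\delta}|u|_N\|_{1/\delta}\lesssim1 .\label{c}
\end{gather}
Indeed, \eqref{a} is Lemma \ref{KS}. For \eqref{b} use $\dot H^{1-\gamma}\subset L^p$, the inequality $\|f\|_\infty\lesssim\|f\|_p+\|\nabla f\|_4$, and Lemma \ref{KS}. For \eqref{c}, Sobolev's inequality on the ball $r\le\jt$ and on dyadic annuli outside it gives $\|\rho_+^{-2\delta}f\|_{1/\delta}\lesssim\|\rho_+^{-1}f\|_2+\|\nabla f\|_2$. Apply this to $f=\Gamma^au$ with $1\le|a|\le N$, noting that $|f|\lesssim\rho_+|Du|_{N-1}$. The case $a=0$ follows from $\|u\|_p+\|\nabla u\|_4\lesssim1$.

\begin{Lemma}\label{non}
There is $\beta\in L^1(0,\infty)$, independent of $V$, such that if $[V]\le1$, then the quantities
\[
\|P_U\Gamma^aV\|_2\ \ (|a|\le N),\qquad \|\Box\Gamma^aV\|_2\ \ (|a|\le N-1),
\]
and, for $n=2$, $\varpi_a\|\Box\Gamma^aV\|_{\dot H^{-\gamma}}$ $(|a|\le N-1)$, are at most $\beta(t)[V]+C\jt^{-1/2-\delta}\mathcal G(V)$.
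\end{Lemma}
\begin{proof}
By \eqref{sys} and Section 2.1, $\Box\Gamma^aV=\Box\Gamma^aU$ is a sum of bounded functions of $\psi$ times
\begin{equation}\label{term}
Q_*(\Gamma^bu,\Gamma^cw)\,f,\qquad f=f_1\cdots f_j,\quad1\le j\le N+2 .
\end{equation}
Here $u,w$ are components of $U$. Each $f_i$ is either an \emph{undifferentiated} factor $\Gamma^{d_i}\psi$ or a \emph{differentiated} factor, that is, a component of $D\Gamma^{d_i}U$; its \emph{order} is $|d_i|$. We have $\sum|d_i|\le|a|$. The total order $|b|+|c|+\sum|d_i|$ is at most $|a|+1$, and at most $|a|$ if no $f_i$ is differentiated.

The terms with $|b|=N+1$ or $|c|=N+1$ make up $(\Box-P_U)\Gamma^aU$. Split $U=\bar U+V$, and commute one derivative onto $\Theta$ in $(\Box-P_U)\Gamma^a\bar U$. All the expressions in the lemma then become sums of terms \eqref{term} formed from $V$, $\Theta$ and $D\Theta$, in which each order is at most $N$. Every term contains $\psi$, which is a component of $V$. By multilinearity we may thus assume $[\,\cdot\,]\le1$ for all the functions involved, and it suffices to bound each term by $C\jt^{-1-\delta}$, or by $C\jt^{-1/2-\delta}$ times $\mathcal G(u)$ or $\mathcal G(w)$.

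\emph{The case $n\ge3$.} We bound $Q_*$ by two differentiated factors. For a factor of order $l$, put $\vartheta=1/2$ if it is differentiated and $\vartheta=1/p$ otherwise, and let $\ell=\vartheta-(N-l)/n$. By Lemma \ref{KS}, its $L^s$ norm is $O(\jt^{-(n-1)(\vartheta-1/s)})$ if $1/s=\vartheta$, or if $1/s\in[0,\vartheta]$ and $1/s>\ell$. If $i\ge2$ of the numbers $\ell$ are nonnegative, their sum is at most $i/2-(iN-N-1)/n<1/2$. A single $\ell$ is less than $1/2$, except for a differentiated factor of order $N$, which lies in $L^2$. Since $\sum\vartheta\ge1+1/p$, we can choose admissible exponents with $\sum1/s=1/2$. H\"older's inequality gives the decay exponent
$(n-1)(\sum\vartheta-1/2)\ge(n-1)^2/n\ge4/3$.

\emph{The case $n=2$: bounds in $L^2$.} By \eqref{null} and symmetry it suffices to treat $|\bar\partial\Gamma^bu||D\Gamma^cw||f|$. If $|b|=N$, the other orders are at most $1$. Then
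\[
|D\Gamma^cw||f|\lesssim\rho_+^{-1/2-1/p+2\delta}\rho_-^{-1/2}\lesssim(\jt\rho_-)^{-1/2-\delta},
\]
which suffices. If $|b|<N$, the term is at most
\begin{equation}\label{gain}
C\rho_+^{-1}|u|_{|b|+1}|D\Gamma^cw||f| .
\end{equation}
Suppose that $D\Gamma^cw$ or a differentiated $f_i$ has order $N$. We put it in $L^2$. The other orders are at most $1$, so \eqref{a} and \eqref{b} give the bound $\jt^{-1-1/p+4\delta}$.

Otherwise, at most one of $|u|_{|b|+1},f_1,\dots,f_j$ involves $N$ vector fields, because $N+2<2N$. Apply \eqref{c} to it, or to $|u|_{|b|+1}$ if there is none. The product of the others is $O(\jt^{C\delta})$ in $L^p$, with $C=C(N)$. Put $D\Gamma^cw$ in $L^s$ with $1/s=1/2-1/p-\delta$. The result is $O(\jt^{-1-1/p+C\delta})$.

\emph{The case $n=2$: bounds in $\dot H^{-\gamma}$.} We use $L^{p_*}\subset\dot H^{-\gamma}$, where $1/p_*=1/2+1/p$. Now the total order is at most $N$, and $|d_i|\le N-1$.

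If $|b|\le N-2$, which is always so when $a=0$, put $|u|_{|b|+1}$ in $L^p$ in \eqref{gain}. We have $\|fD\Gamma^cw\|_2\lesssim\jt^{-1/p+C\delta}$, by putting $f$ in $L^\infty$ if $|c|=N$ and in $L^p$ otherwise. The term is $O(\jt^{-1-1/p+C\delta})$.

If $|b|=N-1$, the other orders are at most $1$, and either $f=\psi$ or $f$ has a differentiated factor. In both cases $\|f\|_p\lesssim1$. Use \eqref{c} for $u$, and \eqref{a} with $1/s=1/2-\delta$ for $w$. The term is $O(\jt^{-1+\delta})$, and it is multiplied by $\varpi_a=\jt^{-2\delta}$.

If $|b|=N$, the other orders vanish and $f$ has a differentiated factor. The term is bounded by $C\mathcal G(u)\|\rho_+^{-1}\|_p\lesssim\jt^{-3/4}\mathcal G(u)$.
\end{proof}

\subsection{Energy estimates}
Write $A^{\alpha\beta}=\eta^{\alpha\beta}I+h^{\alpha\beta}$. If $[V]\le1$, then $|h|\lesssim\jt^{-1}$. Fix $T_0$ so large that for $t\ge T_0$ we have $\mu\ge1/2$ and the energy density formed with $\partial_t$ in place of $X$ is comparable to $|\zeta|^2$. Since $\sup\sigma<1$, there is $\varepsilon_1\in(0,1]$ such that $[V]\le\varepsilon_1$ implies $\mu\ge c>0$. We assume this bound on $[V]$.

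For $t\le T_0$ we use \eqref{id} with the field $X$ and $W=\Gamma^aV$, $|a|\le N$. The coefficients of $\mathcal K$ are bounded, $e$ is coercive by \eqref{pos}, and $\mathcal G(V)\lesssim[V]$. For $n=2$ we also use
\begin{equation}\label{low}
\frac d{dt}\big(\varpi_a\|D\Gamma^aV\|_{\dot H^{-\gamma}}\big)\le\varpi_a\|\Box\Gamma^aV\|_{\dot H^{-\gamma}} .
\end{equation}
Lemma \ref{non} and Gronwall's inequality give $[V](t)\le C[V](0)$ for $t\le T_0$.

For $t\ge T_0$ we replace $X$ in \eqref{id} by $e^{-\omega(t-r)}\partial_t$, where $\omega'(s)=\langle s\rangle^{-1-2\delta}$. This yields
\[
\frac d{dt}\int J^0dx+c\|\rho_-^{-1/2-\delta}\bar\partial W\|_2^2
\le C\int|DW|\big(|P_UW|+|h^{\alpha\beta}\partial_\beta W|+|(Dh^{\alpha\beta})\partial_\beta W|\big)dx .
\]
For $n\ge3$ the last two terms in the bracket are $O(\jt^{-2}|DW|)$. For $n=2$, note that each term of $h^{\alpha\beta}\partial_\beta W$ contains a null form $Q(U,U)$ or $Q(U,W)$. The same holds for $(Dh^{\alpha\beta})\partial_\beta W$, with $DU$ allowed in place of $U$. By \eqref{null}, \eqref{a} and \eqref{b}, both are bounded by
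\[
C|DU|_1^2|\bar\partial W|+C\rho_+^{-1}|U|_2|DU|_1|DW|\lesssim(\rho_+\rho_-)^{-1}|\bar\partial W|+\jt^{-3/2+2\delta}|DW| .
\]
Sum over $W=\Gamma^aV$, and use \eqref{low} and Lemma \ref{non}. We obtain a quantity $\mathcal E$ comparable to $[V]^2$ with
\[
\mathcal E'+c\,\mathcal G(V)^2\le C(\beta+\jt^{-1-\delta})\mathcal E+C\jt^{-1/2-\delta}\mathcal G(V)\mathcal E^{1/2}.
\]
The last term is at most $\frac c2\mathcal G(V)^2+C\jt^{-1-2\delta}\mathcal E$. By Gronwall's inequality, as long as $[V]\le\varepsilon_1$,
\begin{equation}\label{ap}
[V](t)^2+\int_0^t\mathcal G(V)^2\,dt'\le C[V](0)^2 .
\end{equation}

\subsection{Conclusion of the proof}
We first check that $[V](0)\lesssim\varepsilon$. The equation expresses $\partial_t^2V$ as a combination of $\nabla DV$, $D\psi\,D^2\Theta$ and $(\psi,D\psi)\,DU\,DU$, with coefficients smooth in the state. Rescale the unit ball and each dyadic annulus to unit size. At $t=0$ the functions $\psi$, $\langle x\rangle DU$ and $\langle x\rangle D^2\Theta$ are then uniformly bounded in the algebra $H^N$. Also $\|\langle x\rangle^{\gamma-1}\psi\|_2\lesssim\varepsilon$ by Hardy's inequality, since $n/2+\gamma>1$. Differentiating the equation in $t$, we get by induction $\|\langle x\rangle^{l+\gamma}D^{l+1}V(0)\|_2\lesssim\varepsilon$ for $l\le N$. This proves the claim.

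For small $\varepsilon$, \eqref{ap} improves the assumption $[V]\le\varepsilon_1$. By Lemma \ref{local} the solution is global, and $[V]\lesssim\varepsilon$. The pointwise decay follows from Lemma \ref{KS} and \eqref{b}. Lemma \ref{non} and \eqref{ap} give $\|\Box V\|_{L^1H^{N-1}}\lesssim\varepsilon$.

General data in $\mathcal H^N$ are limits of smooth compactly supported data. For the corresponding solutions, $D^2V$ is bounded in $L^\infty H^{N-1}\cap W^{1,\infty}H^{N-2}$. Since $N-1>n/2$, a subsequence converges in $C^2_{\rm loc}$. The limit is a hyperbolic solution with the same bounds, and it is unique by Lemma \ref{local}(i). Scattering follows from $\Box V\in L^1H^{N-1}$ and Duhamel's formula. \qed

\section{Proof of Theorem \ref{T2}}

We first find open sets of data whose solutions reach $\mu=0$ while remaining smooth. Next we show that a tiny wave packet, added just before that moment, prevents continuation with any given $C^{1,1}$ bound. Baire's theorem then removes the bound.

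Fix $R_0$ such that $\sigma\le1/4$ for $r\ge R_0$, $t\geq0$, and let $R=R_0+T+2$.

\subsection{Energy estimates up to the loss of hyperbolicity}
In the next lemma the decrease of $\mu$ produces a coercive space-time integral, which compensates for the degeneration of the energy. Speck \cite{Sp} used this mechanism for a scalar model equation.

\begin{Lemma}\label{deg}
Let $\Theta$ be any smooth linear wave with $\sigma\le1/2$ for $r\ge R_0$, $0\le t\le T$. Suppose that $0<t_*<T$, that $\sigma<1$ for $0\le t<t_*$, and that $\Sigma=\{x:\sigma(t_*,x)=1\}$ is nonempty with $\partial_t\sigma(t_*,\cdot)>0$ on $\Sigma$. Let $\epsilon>0$. For all data in a neighbourhood of $0$ in $\mathcal D_R$ there are $T_*\in(0,T)$, $x_*\in B_{R_0}$ and a smooth solution on $[0,T_*]\times\R^n$ such that
\[
\|V\|_{C^2}\le\epsilon,\qquad \mu\ge c(T_*-t),\qquad\mu(T_*,x_*)=0,\qquad\partial_t\mu(T_*,x_*)<0 .
\]
\end{Lemma}
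\begin{proof}
By Lemma \ref{local}(i), $V$ is supported in $B_{R+T}$ as long as the solution is hyperbolic. Consider first $e$ and $\mathcal K$ for $\bar U$ on $[0,t_*]\times B_{R+T}$. By \eqref{geo}, \eqref{pos} and continuity, $e\ge0$. If $e(\zeta)=0$ and $\zeta=(\zeta^1,\zeta^2)\ne0$, then $t=t_*$, $x\in\Sigma$, $\zeta^1=0$ and $\zeta^2(X)=0$. In that case $A^{\alpha\beta}\zeta_\beta=0$ and $\nabla\mu=0$, so \eqref{char} gives
\[
\mathcal K(\zeta)=-(XG^{\alpha\beta})\zeta^2_\alpha\zeta^2_\beta=m\,(\partial_t\mu)\,q(\zeta^2)<0 .
\]
By compactness there are $\kappa_0,c>0$ with
\begin{equation}\label{fins}
\kappa_0e(\zeta)-\mathcal K(\zeta)\ge c|\zeta|^2,\qquad\kappa_0\mu-\partial_t\mu\ge c .
\end{equation}
Decrease $c$ and $\epsilon$, and take $t_1\in(t_*,T)$ close to $t_*$. Then \eqref{fins} holds in $B_{R+T}$ for $t\le t_1$ and all $U$ with $\|V\|_{C^2}\le\epsilon$. As $\max\sigma(t_1,\cdot)>1$, we may assume that no such $U$ is hyperbolic at time $t_1$, and that $\mu\ge1/4$ for $r\ge R_0$.

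Let $[0,T_*)$ be the maximal interval on which there is a smooth hyperbolic solution with $\|V\|_{C^2}\le\epsilon$. Then $T_*\le t_1$. For $\kappa>\kappa_0$, \eqref{pos} and \eqref{fins} give
$\kappa e-\mathcal K\ge c|\zeta|^2+(\kappa-\kappa_0)|\zeta(X)|^2$.
Multiply \eqref{id} by $e^{-\kappa t}$, integrate, and discard the final energy, which is nonnegative. For $t'<T_*$ this gives
\[
c\int_0^{t'}e^{-\kappa t}\|DW\|_2^2\,dt\le C\|DW(0)\|_2^2+\frac1{\kappa-\kappa_0}\int_0^{t'}e^{-\kappa t}\|P_UW\|_2^2\,dt .
\]
Take $W=\nabla^aV$, $|a|\le s$, with $s>n/2+1$. By \eqref{moser} the last term is absorbed if $\kappa=\kappa(s)$ is large. This bounds $DV$ in $L^2H^s$, and hence $\partial_tDV$ in $L^2H^{s-1}$. Therefore
\[
\sup_{t<T_*}\|DV(t)\|_{H^{s-1}}\le C_s\|DV(0)\|_{H^s}.
\]
Using one fixed $s>n/2+2$ and \eqref{moser}, we get $\|V\|_{C^2}\le\epsilon/2$ for data near $0$. Using all $s$, we see that $U$ extends smoothly to $t=T_*$. By maximality and Lemma \ref{local}(ii), $\mu(T_*,x_*)=0$ for some $x_*\in B_{R_0}$. The remaining assertions follow from the second inequality in \eqref{fins}.
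\end{proof}

\begin{Lemma}\label{back}
Let $U$ be a solution from Lemma \ref{deg}. Let $(f_\lambda,g_\lambda)$ be smooth and supported in $B_{R_0+1}$, with each Sobolev norm growing at most polynomially as $\lambda\to\infty$. For every $s$ there is $L$ such that, for large $\lambda$, there is a smooth hyperbolic solution $U+W$ on $[0,T_*-1/\lambda]$ with
\[
(W,\partial_tW)(T_*-1/\lambda)=\lambda^{-L}(f_\lambda,g_\lambda).
\]
The pair $(W,\partial_tW)(0)$ lies in $\mathcal D_R$ and tends to zero in $H^{s+1}\times H^s$.
\end{Lemma}
\begin{proof}
We may take $s>n/2+1$. Solve backwards under the assumption $\|W\|_{C^2}\le\lambda^{-2}$. Then $U+W$ has $\mu\ge\frac c2(T_*-t)$, and $W$ is supported in $B_R$. Let $\mathcal E_s=\sum_{|a|\le s}\int e(D\nabla^aW)dx$, with $e$ formed from $U+W$. By \eqref{id}, \eqref{moser} and \eqref{pos},
\[
|\mathcal E_s'|\lesssim\|DW\|_{H^s}^2\lesssim(T_*-t)^{-1}\mathcal E_s .
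\]
Thus $\|DW\|_{H^s}\lesssim\lambda^{C_s-L}$, with $C_s$ independent of $L$. For $L>C_s+2$ the assumption is improved, and Lemma \ref{local}(ii) applies.
\end{proof}

\subsection{A Carleman estimate}
We first separate the two factors in \eqref{char}. Write $(A^{00})^{-1}P_U=\partial_t^2+a^j\partial_j\partial_t+a^{ij}\partial_i\partial_j$. For $\xi\in\mathbb S^{n-1}$ put $\upsilon=X^j\xi_j$ and
\[
H=\begin{pmatrix}0&I\\a^{ij}\xi_i\xi_j&-\mathrm ia^j\xi_j\end{pmatrix},\qquad\text{so that}\qquad
\det(z-H)=(z^2+1)\big((z+\mathrm i\upsilon)^2+\mu q(\xi)\big).
\]
When the two factors have no common root, let $\pi_1,\pi_2$ be the corresponding spectral projections. Let $\mathsf T$ be the $4\times4$ matrix with rows
\[
\ell_1=(1,0,0,0)\pi_1,\quad\ell_2=\ell_1H,\quad\ell_3=(0,1,0,0)\pi_2,\quad\ell_4=\ell_3(H+\mathrm i\upsilon).
\]
It is smooth in the state and in $\xi$, and $\mathsf T(-\xi)=\overline{\mathsf T(\xi)}$. By the Cayley--Hamilton theorem,
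\begin{equation}\label{CH}
\ell_2H=-\ell_1,\qquad\ell_4(H+\mathrm i\upsilon)=-\mu q(\xi)\ell_3 .
\end{equation}
Let $\mathcal S$ be the open set of states at which $\mathsf T$ is defined and invertible for all $\xi$. \emph{It contains every geodesic state with $\sigma\ge1$.} Indeed, there $d\theta$ is timelike, so by \eqref{geo} the form $G$ is positive on nonzero null covectors, and the factors have no common root. As $A^{\alpha\beta}$ is diagonal, $\mathsf TZ=(Z_1,Z_3,Z_2,Z_4+\mathrm i\upsilon Z_2)$.

\begin{Lemma}\label{carl}
Let $U$ be smooth near the origin of $\R^{1+n}$, with state at the origin in $\mathcal S$. Assume one of the following:
\begin{itemize}
\item[(E)] $\mu(0,0)<0$. In this case put $t_\lambda=0$.
\item[(T)] $\mu(0,0)=0$, $\mu(0,\cdot)\ge0$ and $\partial_t\mu(0,0)<0$. In this case put $t_\lambda=-1/\lambda$.
\end{itemize}
There are real smooth $(f_\lambda,g_\lambda)$, supported in $r\le2\lambda^{-1/2}$, with polynomially growing Sobolev norms and the following property. Fix $L,M,r_0>0$ and a function $\mathcal R(t,x)$ which is $O(|t|^l)$ for every $l$. For all large $\lambda$, no real $W\in C^{1,1}([t_\lambda,r_0]\times B_{r_0})$ satisfies
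\begin{equation}\label{bad}
\|W\|_{C^1}\le M,\quad|P_UW|\le M(|W|+|DW|)+|\mathcal R|,\quad(W,\partial_tW)(t_\lambda)=\lambda^{-L}(f_\lambda,g_\lambda).
\end{equation}
\end{Lemma}

\begin{proof}
Fix a radial cutoff $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$. With $\xi_*=(1,0,\dots,0)$, define $(z',z'')\in\mathbb C^2\times\mathbb C^2$ by $\mathsf T(0,0,\xi_*)(z',z'')=(0,0,1,0)$. Put
\[
\phi_\lambda=\lambda^{n/4}\chi(\lambda^{1/2}x)e^{\mathrm i\lambda x_1},\qquad
f_\lambda=\lambda^{-1}\operatorname{Re}(z'\phi_\lambda),\qquad g_\lambda=\operatorname{Re}(z''\phi_\lambda).
\]
Suppose that $W$ satisfies \eqref{bad}. Below, $\|\cdot\|=\|\cdot\|_2$, constants are independent of $\lambda$, and time integrals are over $[t_\lambda,\lambda^{-1/4}]$. We use the parameters and weight
\[
\tau=\lambda^{1/2},\qquad K=\lambda^{1/8},\qquad\nu=\lambda^{1/20},\qquad\Phi(t)=\int_{t_\lambda}^t\tau e^{-Ks}ds .
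\]
On this interval $K|t|\to0$, so $\Phi'/\tau\to1$.

\emph{Step 1: localization.} We may decrease $r_0$. Replace the state at $(t,x)$ by the state at $(t,\chi(x/r_0)x)$. This leaves $P=P_U$ unchanged on $B_{r_0}$. The new coefficients are independent of $x$ outside $B_{2r_0}$, and all states lie in $\mathcal S$. In case (E) we have $\mu\le-c$. In case (T) we have $\mu\ge-C|t|$, and $X\mu\le-c$ because $\nabla\mu(0,0)=0$. Put $\iota=-1$ in case (E) and $\iota=1$ in case (T). For large $\lambda$, in both cases,
\begin{equation}\label{sign}
\iota K\mu-X\mu\ge c(1+K|\mu|).
\end{equation}

Take a smooth $\varphi(x)\ge0$ which vanishes near $0$ and equals $1$ for $r\ge r_0/2$. Let
\[
\widetilde W=\lambda^L\chi(2x/r_0)\,\chi(2\lambda^{1/4}t)\,e^{-\sqrt\nu\varphi}W .
\]
Its data at $t_\lambda$ are $(f_\lambda,g_\lambda)$, and its data at $\lambda^{-1/4}$ vanish. Derivatives of the cutoffs are supported where $\varphi=1$ or $\Phi\ge c\lambda^{1/4}$. Also $\mathcal R=O(\lambda^{-\infty})$ on our interval. Put $\Lambda=(1-\Delta)^{1/2}$ and $Z=(\Lambda\widetilde W,\partial_t\widetilde W)$. Then \eqref{bad} gives
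\begin{equation}\label{r}
\mathfrak r(t):=e^{-\Phi}(\|Z\|+\|P\widetilde W\|)\le C\nu e^{-\Phi}\|Z\|+O(\lambda^{-\infty}).
\end{equation}
Note that $Z\in L^\infty H^1\cap W^{1,\infty}L^2$, which justifies the computations below.

\emph{Step 2: decoupling.} We use the standard calculus of pseudodifferential operators in $x$ \cite{Ta}. Symbols on $\mathbb S^{n-1}$ are extended with degree zero and cut off radially near $\xi=0$. Then $\partial_tZ=\Op(H)\Lambda Z$ up to an error $O(e^\Phi\mathfrak r)$ in $L^2$. The function $Y=(y_1,\dots,y_4)=\Op(\mathsf T)Z$ is real. By \eqref{CH}, up to errors of the same size,
\begin{equation}\label{dec}
\partial_ty_1=\Lambda y_2,\quad\partial_ty_2=-\Lambda y_1,\quad
Xy_3=\Lambda y_4,\quad Xy_4=\partial_i(\mu q^{ij}\partial_j\Lambda^{-1}y_3).
\end{equation}
Let $\Pi$ be the Fourier multiplier $\chi(\xi/(c_1\tau))$, with $c_1>0$ small and fixed. Its symbol is bounded in $S^0$ uniformly in $\tau$. Hence $\|\partial_t\Pi Z\|\le\frac12\Phi'\|\Pi Z\|+Ce^\Phi\mathfrak r$. Together with \eqref{dec}, this shows that $d=\|\Pi Z\|+\|(y_1,y_2)\|$ satisfies $d'\le\frac12\Phi'd+Ce^\Phi\mathfrak r$. Therefore
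\begin{equation}\label{fast}
\int e^{-2\Phi}d^2\,dt\lesssim d(t_\lambda)^2+\tau^{-2}\int\mathfrak r^2dt .
\end{equation}
Since $\mathsf T$ is invertible, $\|Z\|\lesssim\|Y\|+\|Z\|_{H^{-1}}$. Also $\|\Pi Y\|\lesssim\|\Pi Z\|+\|Z\|_{H^{-1}}$ and $\|Z\|_{H^{-1}}\lesssim\|\Pi Z\|+\tau^{-1}\|Z\|$. Consequently
\begin{equation}\label{ell}
\|Z\|\lesssim d+\|(1-\Pi)(y_3,y_4)\| .
\end{equation}

\emph{Step 3: the mode which changes type.} Put
\[
w=e^{-\Phi}(1-\Pi)\Lambda^{-1}y_3,\qquad v=e^{-\Phi}(1-\Pi)y_4-\Phi'w,\qquad b=\Phi'^2+\Phi'' .
\]
Then $b$ is comparable to $\tau^2$, and $b'\le-2Kb$. The commutator of $\Pi$ with a Lipschitz function has norm $O(\tau^{-1})$ on $L^2$ and norm $O(1)$ from $L^2$ to $H^1$, as its kernel shows. So \eqref{dec} gives
\begin{gather*}
Xw=v+f,\qquad Xv+2\Phi'v+bw-\partial_i(\mu q^{ij}\partial_jw)=g,\\
\|\nabla f\|+\tau\|f\|+\|g\|\lesssim\mathfrak r .
\end{gather*}
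Consider
\[
\mathcal F=\int v^2+bw^2+\mu q(\nabla w)\,dx,\qquad\mathcal A=\int v^2+\tau^2w^2+|\mu||\nabla w|^2dx .
\]
Apply $X$ to the integrand of $\mathcal F$ and integrate by parts. The terms $bwv$ cancel, and so do the terms $\mu q^{ij}\partial_iw\partial_jv$. What remains is
\[
\mathcal F'=-4\Phi'\|v\|^2+b'\|w\|^2+\int(X\mu)q(\nabla w)dx+O(\mathcal A+\mathcal A^{1/2}\mathfrak r).
\]
By \eqref{sign} and $K\ll\tau$,
\[
\mathcal F'-\iota K\mathcal F\le-c\big(\tau\|v\|^2+\|\nabla w\|^2+K\mathcal A\big)+CK^{-1}\mathfrak r^2 .
\]
Multiply by $e^{-\iota Kt}$ and integrate. Since $\mathcal F(\lambda^{-1/4})=0$,
\begin{equation}\label{slow}
\mathcal I:=\int\tau\|v\|^2+\|\nabla w\|^2+\tau^2\|w\|^2\,dt\lesssim\mathcal F(t_\lambda)_++K^{-1}\int\mathfrak r^2dt .
\end{equation}
Now $e^{-\Phi}\|(1-\Pi)(y_3,y_4)\|\lesssim\|v\|+\|\nabla w\|+\tau\|w\|$. As $\nu^2\ll K$, the estimates \eqref{r} and \eqref{fast}--\eqref{slow} combine to give
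\[
\mathcal I+\nu^{-2}\int\mathfrak r^2dt\lesssim\mathcal F(t_\lambda)_++d(t_\lambda)^2+\lambda^{-1}.
\]
The symmetric part of $\Lambda X^j\partial_j$ has order one. Differentiating $\|\Lambda^{1/2}w\|^2$ and using $Xw=v+f$, we thus find
\[
\|\Lambda^{1/2}w(t_\lambda)\|^2\lesssim\int\|\Lambda w\|(\|v\|+\|f\|+\|w\|)dt\lesssim\tau^{-1/2}\Big(\mathcal I+\nu^{-2}\int\mathfrak r^2dt\Big).
\]
We have obtained a restriction on the data alone:
\begin{equation}\label{restr}
\tau^{1/2}\|\Lambda^{1/2}w(t_\lambda)\|^2\lesssim\mathcal F(t_\lambda)_++d(t_\lambda)^2+\lambda^{-1}.
\end{equation}

\emph{Step 4: the packet violates \eqref{restr}.} The function $\phi_\lambda$ is concentrated where $|x|\lesssim\lambda^{-1/2}$ and $|\xi-\lambda\xi_*|\lesssim\lambda^{1/2}$. At time $t_\lambda$, a classical operator of order $l$ with principal symbol $a$ therefore maps it to $\lambda^la(0,0,\xi_*)\phi_\lambda+O(\lambda^{l-1/2})$ in $L^2$. Taking $l$ very negative shows that $\Pi Z$ and $\Pi Y$ are $O(\lambda^{-\infty})$ at $t_\lambda$. By the choice of $(z',z'')$, at $t=t_\lambda$ and with errors measured in $L^2$,
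\begin{gather*}
Y=(0,0,\operatorname{Re}\phi_\lambda,0)+O(\lambda^{-1/2}),\qquad w=O(\lambda^{-1}),\\
\nabla w=\xi_*\operatorname{Re}(\mathrm i\phi_\lambda)+O(\lambda^{-1/2}),\qquad
\Lambda^{1/2}w=\lambda^{-1/2}\operatorname{Re}\phi_\lambda+O(\lambda^{-1}).
\end{gather*}
Hence $d^2+\|v\|^2+b\|w\|^2\lesssim\lambda^{-1}$. In both cases (E) and (T) we have $\mu(t_\lambda,x)\le C(|t_\lambda|+|x|^2)$, which is $O(\lambda^{-1})$ on the support of $\phi_\lambda$. So the right side of \eqref{restr} is $O(\lambda^{-1})$. The left side is at least $c\tau^{1/2}\lambda^{-1}$. This is a contradiction for large $\lambda$.
\end{proof}

\subsection{Conclusion of the proof}
\emph{The open set.} Let $\Theta'$ be the linear wave whose data are those of $\Theta$ multiplied by a cutoff equal to $1$ on $B_{R_0+T}$ and supported in $B_R$. For small $a>0$ put $\Theta^a=\Theta+a\Theta'$ and $\sigma^a=Q(\Theta^a,\Theta^a)$. This is a perturbation of the data which tends to $0$ in $\mathcal D_R$ as $a\to0$. For $0\le t\le T$ we have $\sigma^a=(1+a)^2\sigma$ on $B_{R_0}$, and $\sigma^a\le1/2$ for $r\ge R_0$.

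Suppose first that $\sigma(0,x_*)\ge1$ for some $x_*$. Then $\sigma^a(0,x_*)>1$. For all data in an open neighbourhood $\mathcal O_a$ of those of $(\Theta^a,0)$, the state at $(0,x_*)$ lies in $\mathcal S$ and has $\mu<0$. This is case (E), and we put $T_*=0$.

Suppose next that $\sigma(0,\cdot)<1$. By Sard's theorem there are arbitrarily small $a>0$ for which $(1+a)^{-2}$ is a regular value of $\sigma$. Then $\sigma^a$ first reaches $1$ at a time in $(0,T)$. At the points where it does, $\nabla\sigma^a=0$, $\partial_t\sigma^a\ge0$ and $D\sigma^a\ne0$, so $\partial_t\sigma^a>0$. Apply Lemma \ref{deg} to $\Theta^a$, with $\epsilon$ so small that the state at $(T_*,x_*)$ lies in $\mathcal S$. We obtain an open neighbourhood $\mathcal O_a$ of the data of $(\Theta^a,0)$ in which every solution satisfies (T) at its point $(T_*,x_*)$.

In either case let $\mathcal O$ be the union of the sets $\mathcal O_a$ along a sequence $a\to0$.

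\emph{The category argument.} For $j\in\mathbb N$, let $\mathcal C_j\subset\mathcal D_R$ consist of the data for which \eqref{EL} has a solution on $[0,T]\times B_R$ with $C^{1,1}$ norm at most $j$. Since \eqref{EL} is affine in the second derivatives, $\mathcal C_j$ is closed, by the Arzel\`a--Ascoli theorem and weak-$*$ compactness. By Baire's theorem it remains to show that no $\mathbf d\in\mathcal O$ is an interior point of $\mathcal C_j$.

Suppose that $\mathcal C_j$ contains all elements of $\mathcal D_R$ sufficiently close to $\mathbf d$ in some $H^{s+1}\times H^s$. We choose a smooth function $U$ with the data $\mathbf d$ as follows. In case (T) we take the solution on $[0,T_*]$ and extend it smoothly past $T_*$. In case (E) the equation determines all time derivatives at $t=0$, because $A^{00}$ is invertible, and we use Borel's lemma. In both cases $\mathcal R=P_UU-\mathcal B$ vanishes to infinite order at $t=T_*$.

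Take $(f_\lambda,g_\lambda)$ from Lemma \ref{carl}, with the origin moved to $(T_*,x_*)$. In case (E) let $\mathbf d_\lambda=\mathbf d+\lambda^{-L}(f_\lambda,g_\lambda)$, with $L$ large. In case (T) let $\mathbf d_\lambda$ be the data at $t=0$ of the solution in Lemma \ref{back}. For large $\lambda$ we have $\mathbf d_\lambda\in\mathcal C_j$; let $\bn_\lambda$ be a corresponding solution. In case (T), Lemma \ref{local}(i) shows that it equals the solution of Lemma \ref{back} on $[0,T_*-1/\lambda]\times B_{R_0+1}$.

The maps $\bn_\lambda$ are uniformly Lipschitz. So on a neighbourhood of $(T_*,x_*)$ in $\{t\ge0\}$, independent of $\lambda$, they stay away from the poles. There they are represented by functions $U_\lambda$ bounded in $C^{1,1}$. The difference $W=U_\lambda-U$ has the data $\lambda^{-L}(f_\lambda,g_\lambda)$ at time $T_*+t_\lambda$, and
\[
P_UW=(P_U-P_{U_\lambda})U_\lambda+\mathcal B(\psi_\lambda,DU_\lambda)-\mathcal B(\psi,DU)-\mathcal R .
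\]
Thus $W$ satisfies \eqref{bad}, with $M$ and $r_0$ independent of $\lambda$. This contradicts Lemma \ref{carl}.

Hence $\mathcal O\setminus\bigcup_j\mathcal C_j$ is a dense $G_\delta$ subset of $\mathcal O$. Its elements admit no $C^{1,1}$ solution on $[0,T]\times B_R$, and in particular no $C^2$ solution on $[0,T]\times\R^n$. \qed

\end{document}
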